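# Baxter permutations in $3n+n/\log^c n$ bits with constant query time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every constant $c$, we store a Baxter permutation $\pi$ of size $n$ in $3n+O(n/\log^c n)$ bits and evaluate $\pi$ and $\pi^{-1}$ in constant worst-case time. The best previous succinct representation needed $\omega(\log n)$ and $\omega(\log^2 n)$ time, respectively. We also prove that constant query time requires $3n+n/\log^{O(1)}n$ bits.

## 1. Introduction

A permutation $\pi$ of $[n]$ is *Baxter* if there are no $i<j<k$ with $\pi(j+1)<\pi(i)<\pi(k)<\pi(j)$ (pattern 2‑41‑3) or $\pi(j)<\pi(k)<\pi(i)<\pi(j+1)$ (pattern 3‑14‑2). There are $\Theta(8^n/n^4)$ Baxter permutations [4], so storing one takes $3n-O(\log n)$ bits. We use the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary.

RMin and RMax return the position of the minimum or maximum in a range of positions. PSV, NSV, PLV and NLV return the position of the previous or next smaller or larger value.

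### Previous results

To our knowledge, the best known representation is that of Chakraborty, Jo, Kim and Sadakane [3]. It uses $3n+O(n\log n/\ell)$ bits, so it is succinct for $\ell=\omega(\log n)$. It answers $\pi(i)$ and the six queries above in $O(\ell)$ time, and $\pi^{-1}(j)$ in $O(\ell^2)$ time. They ask whether these times can be improved, and whether there is a time–space lower bound.

The six queries alone can be answered in constant time with $3n+o(n)$ bits (Gawrychowski and Nicholson [8]; see also [9]), but those encodings give no fast access to $\pi$ or $\pi^{-1}$. Kozma and Opler [10] obtain constant-time access in $O(n)$ bits for permutations avoiding a fixed classical pattern, and succinct space for classes of bounded treewidth. This does not cover Baxter permutations, which as a family avoid no classical pattern.

### New results

We answer both questions of [3].

**Theorem 1.** Fix an integer $c\ge1$. Every Baxter permutation of size $n\ge n_0(c)$ can be stored in $3n+O(n/\log^c n)$ bits so that $\pi(i)$ and $\pi^{-1}(j)$ take $O(c^2)$ worst-case time. The same structure answers RMin, RMax, PSV, NSV, PLV and NLV in $O_c(1)$ time.

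**Theorem 2.** Suppose Baxter permutations of size $n$ are stored in $3n+r$ bits, with $r\ge0$, in cells of $\Theta(\log n)$ bits. If $\pi$ alone, or $\pi^{-1}$ alone, can be evaluated deterministically with $t$ cell probes, then
$$r+\log n\ \ge\ n/(\log n)^{O(t)}.$$

For redundancy $O(n/\log^c n)$, the query times compare as follows.

| | $\pi(i)$ | $\pi^{-1}(j)$ |
|---|---|---|
| Chakraborty et al. [3] | $O(\log^{c+1}n)$ | $O(\log^{2c+2}n)$ |
| Theorem 1 | $O(c^2)$ | $O(c^2)$ |
| Theorem 2 | $\Omega(c)$ | $\Omega(c)$ |

Section 7 gives the analogous results for alternating Baxter permutations, with $2n$ in place of $3n$.

### Approach and tools

We split the values into intervals and show that, for a typical code string, these intervals interleave in a few simple runs. This allows a recursive encoding with almost no loss. Atypical intervals are so unlikely that compressing them pays for treating them separately.

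We build on the two-stack code of [3], a variant of the coalescing walks of Borga and Maazoun [2], Pătraşcu's spill-over coding [13], and two-level separator decompositions as in Blelloch and Farzan [1]. The lower bound follows the round structure of Pătraşcu and Viola [14].

We use the following results without proof.

* Rank and select on $N$ bits, and matching in a balanced string of $N$ parentheses, take $O(1)$ time with $O(N)$ bits [12].
* Range-minimum positions in an array of length $N$ can be found in $O(1)$ time from $O(N)$ bits, without the array [7].
* Every $N$-vertex planar graph has $O(N/\sqrt R)$ vertices whose removal leaves components of size at most $R$ [11].

## 2. The slot process

### 2.1 The code

Let $\Sigma=\{L,R\}\times\{0,1\}^2$. Start with a two-way infinite row of *slots* $\square$ and a cursor between two of them. Step $j$ reads a letter $(d_j,a_j,b_j)$. It takes the nearest slot on side $d_j$ of the cursor, *fills* it by replacing it with $\square^{a_j}\,j\,\square^{b_j}$, and moves the cursor to the new *item* $j$.

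The slots on each side of the cursor form a stack. A step pops from stack $d_j$, then pushes $a_j$ slots on the left stack and $b_j$ on the right stack.

The *code* of a Baxter permutation $\pi$ is the following string. Set $a_j=1$ exactly when the value $j$ has a larger immediate left neighbour in $\pi$, and define $b_j$ likewise on the right. Let $d_j$ be the side of the value $j-1$ on which $j$ lies, with $d_1=L$.

**Lemma 1** (essentially [3]). Running the code of $\pi$ replaces one initial slot by $\pi(1)\cdots\pi(n)$ and touches no other initial slot.

*Proof.* We claim that after step $j$ this slot has become the word $\pi$, with each maximal block of entries larger than $j$ contracted to a slot. For the induction it suffices that no whole block of entries $\ge j$ lies strictly between $j-1$ and $j$.

Suppose one does, with $j$ to the right of $j-1$. Its last entry $x>j$ is immediately followed by an entry $y<j-1$. Then $j-1,x,y,j$ is a 2‑41‑3 pattern. The mirror case gives 3‑14‑2. ∎

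### 2.2 Components and shapes

The following definitions apply to any string. Let $I$ be an interval of steps.

A slot that exists before $I$ and is filled during $I$ has, by the end of $I$, become a word of items and slots. This word is a *component* of $I$, and its slots are *ports* of $I$. A component with $e$ ports has the form
$$u_0\,\square\,u_1\,\square\cdots\square\,u_e .$$
The possibly empty item words $u_i$ are its *segments*. The component is *closed* if $e=0$ and *open* otherwise. Let $m(I)$ be the number of open components. Components, ports and segments are each ordered from left to right. Up to shifting item names, all of this depends only on the letters in $I$.

The *shape* of $I$ consists of:

* the list of port counts of its components;
* the number of components that arise from the left stack;
* the number of ports that end up on the left stack.

A shape can be written in $O((m(I)+1)\log(2|I|))$ bits.

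Now partition $I$ into intervals, called *parts*. The shape of a part says how many slots it removes from each stack and how many it leaves there. So the shapes of the parts determine which component is substituted into which port. They therefore determine the shape of $I$, and how each segment of $I$ is concatenated from segments of the parts. We call the resulting left-to-right list of all segments of the parts the *tour*.

Every open component of $I$ contains an open component of a part. Hence
$$m(I)\le\sum_{\text{parts }A}m(A).\tag{1}$$

### 2.3 Links and runs

Add two formal parts: the past before $I$ and the future after $I$. Slots not filled by the end of $I$ count as filled by the future. Take two distinct parts $A,A'$, not both formal, and one of the stacks. The slots created on that stack by $A$ and filled by $A'$, if there are any, form a *link*.

The remaining slots of $A$ are always contiguous in the stack, and $A'$ removes a top portion of the stack. So a link consists of consecutive ports $y_1,\dots,y_k$ of $A$, which become consecutive components $C_1,\dots,C_k$ of $A'$. Consider the sequence
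$$C_1,D_1,C_2,D_2,\dots,D_{k-1},C_k,$$
where $D_i$ is the segment of $A$ between $y_i$ and $y_{i+1}$. Break the sequence by deleting:

* each $C_i$ that is open;
* each $D_i$ that does not exist, because $y_i$ and $y_{i+1}$ lie in different components.

If one of the parts is formal, omit its terms without breaking the sequence. The resulting blocks are called *runs*. Each segment not covered in this way is a run by itself.

For example, if the ports of $u_0\square u_1\square u_2$ form a link and become closed components $v_1,v_2$, the runs are $u_0$, $v_1u_1v_2$ and $u_2$.

**Lemma 2.** The runs partition the tour into consecutive blocks and are determined by the shapes of the parts. Each run has one of two types.

* A *zigzag* alternates between two parts and lies within one segment of $I$.
* A *plain* run belongs to one part. It is either a single segment of that part or consists of whole segments of $I$.

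If all parts have $m\le\mu$, where $\mu\ge1$, then a part incident with $\ell$ links meets $O(\ell\mu)$ runs.

*Proof.* The description follows from the construction. A link yields at most $2\mu+1$ runs, since at most $2\mu$ terms are deleted. An uncovered segment is first or last in an open component, or lies between ports of different links. A part has at most $2\mu+\ell$ such segments. ∎

## 3. Random strings have few open components

In this section the letters are independent and uniform.

A *marker* is an item or a fixed point between slots. Let $Z$ be the number of slots between a marker and the cursor, taken negative when the cursor is to the left. A letter $(d,a,b)$ changes $Z$ by
$$
\begin{cases}
a-[d=L] & \text{if } Z>0,\\
[d=R]-b & \text{if } Z<0,\\
a[d=R]-b[d=L] & \text{if } Z=0.
\end{cases}\tag{2}
$$
In each case the change is $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Thus $Z$ is a lazy simple random walk. For two markers, the left one's walk minus the right one's walk is the number of slots between them. This difference is therefore a nonnegative martingale.

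**Lemma 3.** There is a constant $C_0$ such that, for a uniform string of length $k$ and every integer $p\ge1$,
$$\Pr[m\ge C_0\,p\log^2(2k)]\le k2^{-p}.$$

*Proof.* Let $T$ be the first step after which the slot filled at step 1 has no descendant slots. We first show that
$$\Pr[T>k]=O(\log(2k)/\sqrt k).\tag{3}$$

Let $X\ge Y$ be the walks of markers at the two ends of this slot. Put $u=X-Y$, the number of descendant slots, and $v=X+Y$. Call a state *inside* if $Y\le0\le X$, that is, if $|v|\le u$. We consider steps $2,\dots,\min(T,k)$ and classify each by the state before it.

*Inside steps.* By (2), outside steps do not change $u$. An inside step fills a descendant slot with probability at least $1/2$, and then changes $u$ by $a+b-1$. So an inside step changes $u$ with probability at least $1/4$. The successive distinct values of $u$ form a simple random walk, started at a value at most 2 and absorbed at 0.

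Such a walk visits each positive value $O(1)$ times in expectation, and exceeds $\sqrt k$ with probability $O(1/\sqrt k)$. Hence the expected number of inside steps is $O(1)$ at each value of $u$, and $O(\sqrt k)$ in total.

*Exits.* An *exit* is an inside step that ends outside. After an exit, $|v|=u+2$. Define
$$f=\frac{v^2}{u+1},\qquad \Phi=\frac{\min(|v|,u)^2}{u+1}.$$
Outside steps leave $\Phi$ unchanged. In inside states $\Phi=f$, while immediately after an exit $\Phi=f-4$.

The increments of $(u,v)$ are bounded and have mean zero. Along a step from an inside state with $u\ge1$, the second derivatives of $f$ are $O(1/u)$. By Taylor's theorem, an inside step therefore satisfies
$$\mathbb E[\Delta\Phi]\le O(1/u)-4\Pr[\text{exit}].$$
We have $\Phi\le1$ initially and $\Phi\ge0$ always. Summing over the steps, the expected number of exits is $O(\sum_{u=1}^{k+1}1/u)=O(\log 2k)$.

*Outside steps.* Each exit starts an outside period distributed as the time a lazy walk takes to go from 1 to 0. Truncated at $k$, this time has mean $O(\sqrt k)$. Altogether $\mathbb E\min(T,k)=O(\sqrt k\log2k)$, and (3) follows by Markov's inequality.

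*Moments of $m$.* For $i<j$, let $E_{i,j}$ be the event that:

* step $j$ fills a slot that existed before step $i$; and
* just before step $j$, the slot filled at step $i$ still has a descendant slot.

This event depends only on the consecutive bits $a_i,b_i,d_{i+1},\dots,b_{j-1},d_j$. Its probability depends only on $j-i$.

For $2^x<j\le2^{x+1}$, the event $E_{1,j}$ implies that $T>2^x$ and that step $j$ fills a slot present after step $2^x$. The changes in each stack's height form a lazy walk. So, given the first $2^x$ letters, the expected number of steps in this range that fill such a slot is $O(2^{x/2})$. By (3),
$$\sum_{j=2}^k\Pr[E_{1,j}]\le\sum_{x=0}^{\lfloor\log k\rfloor}O(x+1)\le\rho$$
for some positive integer $\rho=O(\log^2 2k)$.

If $p$ open components begin at steps $j_1<\dots<j_p$, then $E_{j_1,j_2},\dots,E_{j_{p-1},j_p}$ all hold. These events depend on disjoint bits, so $\mathbb E\binom mp\le k\rho^{p-1}$. Since $\binom{2\rho p}{p}\ge(2\rho)^p$, Markov's inequality gives $\Pr[m\ge2\rho p]\le k2^{-p}$. ∎

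## 4. The representation

Fix an arbitrary Baxter permutation and its code. Set
$$B=\lceil(\log n)^{1/30}\rceil,\qquad h=30(c+1),\qquad K=B^h .$$
Constants in size bounds may depend on $c$. Thus $K\ge\log^{c+1}n$ and $\log K=O(\log\log n)$.

Any function with $o(\log n)$-bit inputs and outputs can be evaluated in constant time from a table of $n^{o(1)}$ bits. We store a constant number of such tables, which may depend on $\pi$.

Call a string, or an interval of steps, *bad* if $m>B^3$. By Lemma 3, for large $n$,
$$\Pr[\text{a uniform string of a given length}\le K\text{ is bad}]\le2^{-B^2}.\tag{4}$$

### 4.1 Atoms

Form a graph on $[n]$ by joining $j$ to $j+1$, and joining the step that creates a slot to the step that fills it. This graph is planar. Indeed, the edges coming from one stack do not cross, so the two stacks can be drawn on opposite sides of the path $1,\dots,n$. Contracting the intervals of any partition of $[n]$, and removing loops and parallel edges, gives a connected planar *quotient graph*.

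Split $[n]$ into intervals of length $K$ and fewer than $K$ singletons. Build a complete $B$-ary tree of height $h$ over each long interval. We identify each *node* of this forest with its interval.

Start with the partition into roots. Replace a current node by its children whenever it has a bad proper descendant, or has degree more than $B^2$ in the current quotient graph. Leaves have degree at most 5, so this is always possible.

Call the final nodes *atoms*. Let $G$ be their quotient graph, $N$ their number, and $\beta$ the number of bad atoms. Then $G$ has maximum degree at most $B^2$. Proper descendants of atoms have $m\le B^3$, so atoms have $m\le B^4$ by (1).

**Lemma 4.** $N=O(n/K+B\beta)$.

*Proof.* Consider the split nodes all of whose children are atoms. They are disjoint. Each has a bad child, or had degree more than $B^2$ when it was split. In the second case more than $B^2$ edges of $G$ leave it. As $G$ has at most $3N$ edges, there are at most $\beta+6N/B^2$ such nodes.

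Every split node is one of these or an ancestor of one. Therefore
$$N\le n/K+K+hB(\beta+6N/B^2).$$
For large $n$, the last term can be absorbed into the left side. ∎

### 4.2 Groups and labels

From now on, nodes are atoms or their descendants. The *top runs* are the runs for the partition of $[n]$ into atoms. We divide the segments of each node into consecutive *groups*, working downwards.

* A group of an atom consists of its segments in one top run.
* The *runs of an internal node* $v$ are the runs for its partition into children, cut further at the group boundaries of $v$. These cuts never split a zigzag.
* A group of a child of $v$ consists of its segments in one run of $v$.

Thus a run consists of one or two groups, and a group of an internal node is a concatenation of runs of that node.

By Lemma 2, an atom has $O(B^2\cdot B^4)$ groups. An internal node has $O(B\cdot B\cdot B^3)$ runs before the extra cuts. Going down one level therefore adds only $O(B^5)$ to the bound on the number of groups. So every node has $O(B^6)$ groups.

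The *label* of a node consists of its length, its shape, and the following data for each group:

* its number of segments;
* its number of items;
* its smallest and largest item, if any, relative to the start of the node.

A label takes $O(B^6\log K)$ bits. The *expansion* of an internal node is the tuple of its children's labels. The expansions of a label $\lambda$ are those that occur at nodes with label $\lambda$.

Let $W(\lambda)$ count the strings *consistent* with $\lambda$. These are the strings over $\Sigma$ that have the stated length and shape, and have the stated item data when their segments are grouped as stated. We claim that
$$\sum_{\text{expansions }(\lambda_1,\dots,\lambda_B)\text{ of }\lambda}\ \prod_{i=1}^B W(\lambda_i)\le W(\lambda).\tag{5}$$

The children's shapes determine the parent's shape. Together with the parent's group boundaries, they also determine the children's groups and which of them make up each parent group. So concatenating strings consistent with $\lambda_1,\dots,\lambda_B$ gives a string consistent with $\lambda$. Conversely, that string and $\lambda$ determine the children's shapes, hence their groups, hence the expansion. This proves (5).

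### 4.3 Encoding an atom

The next lemma is a version of spill-over coding [13].

**Lemma 5.** An atom with label $\lambda$ can be stored in $\log W(\lambda)+2$ bits. Given $\lambda$, one can walk down from the atom and obtain the expansion of each visited node in $O(1)$ time per node.

*Proof.* Let $Q$ be a power of two with $8K\le Q<16K$. By induction on height, we define an integer $\Omega(\lambda)$ and encode each node labelled $\lambda$ by an integer $y\in[0,\Omega(\lambda))$. For leaves, $\Omega=1$.

Once $\Omega(\lambda)$ is defined, put $M(\lambda)=\max(0,\lfloor\log(\Omega(\lambda)/Q)\rfloor)$. Split $y$ into its low $M(\lambda)$ bits and the remaining high part, its *spill*. The number $S(\lambda)=\lceil\Omega(\lambda)/2^{M(\lambda)}\rceil$ of possible spills satisfies
$$S(\lambda)\le2Q,\qquad S(\lambda)2^{M(\lambda)}\le(1+1/Q)\,\Omega(\lambda).$$

For an internal label $\lambda$, a *choice* $x$ is an expansion $(\lambda_i)$ together with a spill for each child. There are at most $2^{B^8}$ choices. Put
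$$M_x=\sum_iM(\lambda_i),\qquad M^*=\max_xM_x,\qquad M'_x=\max(M_x,\;M^*-B^8-\log Q).$$
Assign to the choices consecutive integer intervals of lengths $2^{M'_x}$, starting at 0, longest first. Each interval then starts at a multiple of its length. Let $\Omega(\lambda)$ be their total length.

Encode a node by the start of its choice's interval plus the $M_x$-bit number formed by concatenating its children's low bits. Raising $M_x$ to $M'_x$ adds at most $2^{M^*}/Q$ to the total length. Hence
$$\Omega(\lambda)\le(1+1/Q)\sum_x2^{M_x}\le(1+1/Q)^{B+1}\sum_{\text{expansions}}\prod_i\Omega(\lambda_i).$$
A subtree has at most $K/(B-1)$ internal nodes. By induction and (5),
$$\Omega(\lambda)\le(1+1/Q)^{3K}W(\lambda)\le2W(\lambda).$$
We store the atom's integer in $\lceil\log\Omega(\lambda)\rceil$ bits.

For decoding, note that $\Omega(\lambda)\le2^{M^*+B^8}$. So the top $2B^8+\log Q$ bits of $y$, together with $\lambda$, determine the choice by table lookup. A child's integer is its spill followed by a known substring of its parent's integer. Inductively, each visited integer consists of $O(h\log Q)$ bits held in a register, followed by a contiguous piece of memory. Its top bits can therefore be read in constant time. ∎

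### 4.4 Encoding the atoms' labels

Apply the separator theorem to $G$ with $R=B^{80}$, making each removed vertex a singleton. This partitions the atoms into *districts*, with $O(N/B^{38})$ edges between districts. Repeat within each district with $R=B^{20}$. This gives *clusters*, with $O(N/B^8)$ edges between clusters in total.

The *outline* $\sigma$ of a cluster is a prefix-free encoding of the following, using local names for atoms:

1. its atoms in increasing order, with the length of each and whether it is bad;
2. the shapes of the adjacent atoms outside the cluster;
3. every link incident with one of its atoms, given by its two ends and its ranges of ports and components.

There are $O(N)$ links, and a shape takes $O(B^4\log K)$ bits. So all outlines together have $O(N\log K)$ bits.

The *header* of a cluster is its outline together with the labels of its atoms. It has $O(B^{26}\log K)=o(\log n)$ bits.

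The runs of a link depend only on its ranges and the shapes of its two ends. Hence the outline and the shapes of the cluster's atoms determine all top runs meeting the cluster, and so determine the groups of these atoms. They also determine the tour neighbours of every segment in the cluster.

**Lemma 6.** All headers and atoms can be stored in $3n-\beta B^2+O(N\log K)$ bits, plus tables. Given its address and length, a stored header can be decoded in $O(1)$ time.

*Proof.* For a header $H$ with outline $\sigma$, atom labels $\lambda_A$, and $\beta_H$ bad atoms, put
$$p(H)=2^{-|\sigma|}\,2^{\beta_HB^2}\prod_A\frac{W(\lambda_A)}{8^{|A|}} .$$
Fix $\sigma$, and draw independent uniform strings of the listed lengths. The product above is the probability that all the strings are consistent with the labels in $H$.

For distinct headers with outline $\sigma$ these events are disjoint, because $\sigma$ and the strings determine the shapes, then the groups, then the labels. Each event also implies that all the strings flagged in $\sigma$ are bad. By (4), the values $p(H)$ of these headers sum to at most $2^{-|\sigma|}$. Kraft's inequality gives $\sum_Hp(H)\le1$.

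List the distinct headers in a table in decreasing order of $p$. The index of $H$ is at most $1/p(H)$, so it takes at most $\log(1/p(H))+1$ bits. Store this index for each cluster, and store the atoms by Lemma 5. In the total, the terms $\log W(\lambda_A)$ cancel, leaving the stated bound. ∎

### 4.5 Directories and total space

Divide the top runs into *stretches*. A zigzag between two different clusters is a *crossing* stretch by itself. The other stretches are maximal sequences of consecutive top runs lying in one cluster. Discard stretches without items; crossing stretches always have items. A header describes the cluster's noncrossing stretches, and its own group in each crossing stretch.

The atoms of two consecutive top runs span a connected subgraph of $G$. So at each stretch boundary, one of the two runs meets an endpoint of an edge between clusters. Each atom meets $O(B^6)$ top runs. Hence there are $O(1+N/B^2)$ stretches.

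Consider two lists: the atoms in value order, and the stretches in position order. A crossing stretch appears twice, once for each of its clusters, and a bit vector marks the duplicates. Each list has $O(N)$ entries. By the same counting, the district changes only $O(B^6N/B^{38})=O(N/\log n)$ times along either list. For each list we store two directories.

*Entry number to and from (cluster, index within the cluster).* Cut the list into maximal blocks belonging to one district, and mark the block starts in a bit vector. Using $O(\log n)$ bits per block, store each block's district, and each district's block starts and base addresses.

Each entry stores its cluster's number within the district and its index within the cluster. Conversely, each such pair stores its block's number within the district and its offset in the block. A district has only polylogarithmically many entries and stored bits. So these fields take $O(\log K)$ bits each, as do the relative addresses and lengths of headers, atoms and per-cluster arrays. Both directions take $O(1)$ time.

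*Starting values of atoms, or starting positions of stretches.* Each is a set of $O(N)$ integers in $[n]$. Split $[n]$ into chunks of length $K$. For each chunk, store the number of earlier keys and a pointer to a $B$-ary search tree on its keys' offsets. A tree node has $o(\log n)$ bits and is searched by table. Also store the chunks' key counts in unary. This gives rank and select in $O(h)$ time, using $O(N\log K+(n/K)\log n)$ bits.

Section 5.2 adds another $O(N\log K+(n/K)\log n)$ bits. By Lemmas 4 and 6, the total space, including tables, is at most
$$3n-\beta B^2+O(\beta B\log K)+O\!\left(\frac{n\log n}{K}\right)\le3n+O\!\left(\frac n{\log^cn}\right),$$
since $\log K=o(B)$. This bound holds for every Baxter permutation.

## 5. Queries

### 5.1 Evaluating $\pi$ and $\pi^{-1}$

The *rank* of an item in a node, group or run refers to left-to-right order.

**Lemma 7.** Suppose we have reached the one or two nodes whose groups form a run. In $O(h)$ time we can:

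(a) convert a rank in one of these groups into a rank in the run;

(b) find how many of the first $p$ items of the run come from each group.

*Proof.* Plain runs are trivial. For zigzags we use a search tree on the segments of a group $\gamma$ of a node $v$.

Split $\gamma$ at each segment boundary that is also a boundary between runs of $v$. By Lemma 2, each piece is either a single segment of $v$, or coincides segment by segment with a group of a child. Recurse on pieces of the second kind. At a leaf, the label determines all segment sizes.

This search tree has depth at most $h+1$. By Lemma 5, we can move down it in constant time per step. At each of its nodes we have an $o(\log n)$-bit description of all split points and of the number of items of $\gamma$ before each. So in $O(h)$ time we can count the items in the first $q$ segments of $\gamma$, or find the segment containing a given rank.

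Let the zigzag be $x_1y_1x_2y_2\cdots x_ky_k$, possibly followed by $x_{k+1}$. Let $X(q)$ and $Y(q)$ count the items in the first $q$ segments of the two groups.

For (a), find the item's segment. Add $Y(q-1)$ to its rank if the segment is $x_q$, and add $X(q)$ if it is $y_q$.

For (b), the cases $p=0$ and $p>X(k)+Y(k)$ are immediate. Otherwise, it suffices to find the largest $q$ with $X(q)+Y(q)<p$. The answer then follows from $X(q)$, $X(q+1)$ and $Y(q)$.

We descend both search trees towards segment $q+1$. Let $i$ and $j$ be split points of the two current search nodes. By monotonicity,
$$X(i)+Y(j)<p\ \Rightarrow\ \min(i,j)\le q,\qquad X(i)+Y(j)\ge p\ \Rightarrow\ \max(i,j)>q .$$
So for every pair $(i,j)$, we learn how at least one of its members compares with $q$. It follows that we learn this for *all* split points of at least one of the two nodes. One table lookup therefore lets us descend in one tree. After $O(h)$ steps one search reaches a single segment, which gives $q$. ∎

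To compute $\pi(i)$, use the directories to find the stretch containing position $i$. Its one or two headers give the top run and the rank within it. Lemma 7(b), applied to this rank and the preceding one, gives the atom and the rank within the atom. The atom's expansion identifies the run containing that rank. Repeat down to a leaf. That leaf is the value $\pi(i)$.

To compute $\pi^{-1}(j)$, find the atom containing $j$ and walk down to leaf $j$. Walk back up, using Lemma 7(a) and the expansions to convert the rank in each child into the rank in its parent. Finally, convert to the rank in the top run, and add the run's offset in its stretch and the start of the stretch. For a crossing stretch, the directory supplies the second cluster.

Each query makes $O(h)$ calls to Lemma 7, so it takes $O(h^2)=O(c^2)$ time.

### 5.2 The other six queries

We describe RMin and NSV; the others are symmetric. Consider two tasks on a range of ranks: finding its smallest item, and finding its first item smaller than a given value $x$.

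*Within a run.* By Lemma 7(b), a range in a run corresponds to ranges in at most two nodes. A range in a node consists of at most two partial runs and a sequence of whole runs. The expansion gives the minimum of the whole runs, and the first whole run containing an item below $x$. Recurse on the partial runs and, for the second task, on that whole run. Compare candidates by value, or by position using $\pi^{-1}$. The recursion has bounded branching and depth $O(h)$, so it takes $O_c(1)$ time.

*Within a stretch.* For a noncrossing stretch, the header plays the role of the expansion, since it lists the atoms in value order. For the second task we must also locate $x$ among the starting values of the cluster's atoms.

For this, store their Patricia trie, keeping only its shape and branching bit positions. This takes $O(\log\log n)$ bits per atom and $o(\log n)$ bits per cluster. Use blind search [6]: follow the bits of $x$ to a leaf, fetch that key from the directory, and find the first bit where it differs from $x$. These data determine the rank of $x$. Each operation takes $O(1)$ lookups on $\frac12\log n$-bit pieces of the operands, in tables of $n^{1/2+o(1)}$ bits.

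*RMin.* Store a range-minimum structure on the minima of the stretches. A query reduces to at most three queries within stretches.

*NSV.* First search the rest of the stretch containing $i$, with $x=\pi(i)$. If this fails, call $i$ *far*. It remains to identify the stretch containing $\mathrm{NSV}(i)$, where position $n+1$ counts as an extra stretch. We use Jacobson's pioneer technique (see [12]).

The intervals $[i,\mathrm{NSV}(i)]$ do not cross. Hence the distinct pairs (source stretch, target stretch) of far positions form an outerplanar graph, which has $O(N)$ edges. Among the far positions of one stretch, the targets are nonincreasing.

For each pair, store its leftmost source position, its *pioneer*, in a set structure as in Section 4.5. A far position has the same target stretch as the last pioneer at or before it. Encode the pairs as balanced parentheses: for each stretch, write its closing parentheses and then one opening parenthesis per pioneer. Record the number of parentheses per stretch in unary. Parenthesis matching now gives the target stretch, which we search as above.

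This completes the proof of Theorem 1. ∎

## 6. The lower bound

Baxter permutations are closed under inversion, so it suffices to consider $\pi^{-1}$ queries. Let $w=\Theta(\log n)$ be the cell size. We may assume $1\le t\le\log n$. Increasing $r$ by less than $w$, we may also assume that the memory consists of whole cells.

### 6.1 Two tests that nearly agree

Let $\delta=1/100$, and let $\kappa$ be a large integer constant. For $k\le n/\kappa$, put $g=\lfloor n/(\kappa k)\rfloor$ and fix $k$ disjoint blocks of $\kappa g$ consecutive values.

A *$k$-test* picks, in each block, a value $j$ among the first $g$ and a value $l$ among the last $g$. Its output is the vector of $k$ bits saying whether $l$ lies to the right of $j$. The output is defined for every string in $\Sigma^n$. For a Baxter permutation it can be computed with $2k$ queries. A *random* test makes its picks uniformly and independently.

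**Lemma 8.** Fix two $k$-tests, and let $U,V$ be their outputs on a uniform string. Then $U$ is uniform on $\{0,1\}^k$. If $\kappa$ is large enough, their Hamming distance satisfies $\Pr[\operatorname{dist}(U,V)>\delta k]\le2^{-\Omega(k)}$.

*Proof.* A block's output bits depend only on that block's letters, so different blocks are independent. Mirroring those letters flips the bits. Hence $U$ is uniform.

Let $(j,l)$ and $(j',l')$ be the picks in one block. Write $Z^j_l$ for the walk (2) of marker $j$ after step $l$. From step $\max(j,j')$ onwards, $Z^j-Z^{j'}$ is a martingale that does not change sign. Its expected absolute value is therefore constant, and at most $\sqrt g$. Also $\mathbb E|Z^{j'}_l-Z^{j'}_{l'}|\le\sqrt g$. Thus
$$\mathbb E|Z^j_l-Z^{j'}_{l'}|\le2\sqrt g .$$

If the two bits differ, these two walk values are neither both positive nor both negative. Then $|Z^j_l|\le|Z^j_l-Z^{j'}_{l'}|$. Put $x=\kappa^{1/4}\sqrt g$. The right side exceeds $x$ with probability at most $2\kappa^{-1/4}$. Since $l-j\ge(\kappa-2)g$, the left side is at most $x$ with probability $O(\kappa^{-1/4})$.

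For large $\kappa$, the bits therefore differ with probability at most $\delta/2$. Hoeffding's inequality finishes the proof. ∎

### 6.2 Each scale costs a constant fraction of a probe

For a large integer constant $C$, let
$$k_1=C\lceil r+\log n\rceil,\qquad k_{a+1}=Ctw\,k_a .$$
Let $\pi$ be a uniform Baxter permutation. For each $a$ with $k_a\le n/\kappa$, draw an independent random $k_a$-test $\mathcal T_a$. Let $\Delta_a$ be the set of cells probed by $\mathcal T_a$ but by none of $\mathcal T_1,\dots,\mathcal T_{a-1}$.

**Lemma 9.** For each such $a$, the expected number of values $j$ whose query probes $\Delta_a$ is $\Omega(n)$.

*Proof.* Write $k=k_a$, and draw another independent random $k$-test $\mathcal T'$. Let $U$ and $V$ be the outputs of $\mathcal T_a$ and $\mathcal T'$. A block is *hit* if one of its two queries in $\mathcal T'$ probes $\Delta_a$.

Fix all the tests. Call $\pi$ *quiet* if at most $\delta k$ blocks are hit and $\operatorname{dist}(U,V)\le\delta k$. We bound the number of quiet permutations.

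Extend the query algorithm to arbitrary memory contents, still with at most $t$ probes. Let $Y$ be a uniformly random memory, and let $\tau$ be the sequence of cell contents read by $\mathcal T_1,\dots,\mathcal T_{a-1}$. The number of possible $\tau$ is at most
$$2^{2tw(k_1+\dots+k_{a-1})}\le2^{4k/C}.$$

Let $\nu_\tau$ be the distribution of $V(Y)$ given $\tau$. Call a vector $u$ *$\tau$-popular* if the Hamming ball of radius $2\delta k$ around $u$ has $\nu_\tau$-measure at least $2^{-k/4}$. Such a ball has at most $2^{k/4}$ elements, so at most $2^{k/2}$ vectors are $\tau$-popular.

By Lemma 8, each vector is the output $U$ of exactly $8^n2^{-k}$ strings. By Lemma 1, it follows that at most $8^n2^{4k/C-k/2}$ Baxter permutations have an output $U$ that is popular for their own $\tau$.

Now obtain $Y'$ from $Y$ by resampling the cells in $\Delta_a$. Condition on everything read by $\mathcal T_1,\dots,\mathcal T_a$ on $Y$. This fixes $\tau$, $\Delta_a$ and $U(Y)$, while $Y'$ is uniform among the memories consistent with $\tau$. So $V(Y')$ has conditional distribution $\nu_\tau$.

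If $Y$ encodes a quiet permutation, resampling changes at most $\delta k$ bits of $V$. In that case $\operatorname{dist}(U(Y),V(Y'))\le2\delta k$. Consequently,
$$\Pr[\,Y\text{ encodes a quiet permutation and }U(Y)\text{ is not }\tau\text{-popular}\,]\le2^{-k/4}.$$
There are at most $2^{3n+r}$ memories, and distinct permutations have distinct encodings. So the number of quiet permutations is at most
$$8^n\left(2^{4k/C-k/2}+2^{r-k/4}\right).$$

There are $\Omega(8^n/n^4)$ Baxter permutations, and $k\ge C(r+\log n)$. For large $C$, at most a quarter of them are quiet. By Lemma 8, at most a quarter have $\operatorname{dist}(U,V)>\delta k$. So at least half have more than $\delta k$ hit blocks.

Now average over the tests. The expected number of hit blocks is at least $\delta k/2$. The test $\mathcal T'$ picks each value with probability at most $1/g$, independently of $\pi$ and $\Delta_a$. Hence the expected number of values whose query probes $\Delta_a$ is at least $g\delta k/2=\Omega(n)$. ∎

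The sets $\Delta_a$ are disjoint, and all $n$ queries together make at most $tn$ probes. By Lemma 9, only $O(t)$ indices satisfy $k_a\le n/\kappa$. Therefore $k_1(Ctw)^{O(t)}>n/\kappa$. Since $tw=O(\log^2n)$, Theorem 2 follows. ∎

## 7. Consequences and a remaining gap

**Corollary 3.** For alternating Baxter permutations, Theorem 1 holds with $2n$ in place of $3n$. So does Theorem 2 for $\pi^{-1}$ queries.

*Proof.* At each end whose entry is smaller than its neighbour, add a new maximum. The result is still Baxter, because the largest entry of each forbidden pattern is in its interior. Every entry now has two larger neighbours or none, so the code uses only the four letters with $a=b$.

Our proofs used only these properties of a uniform letter:

* $d$ is independent of $(a,b)$;
* each of $d,a,b$ is uniform;
* $a+b-1$ is nonzero with probability at least $1/2$;
* the distribution is invariant under mirroring.

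They all hold for the four-letter alphabet, so we may replace 8 by 4 throughout. For the lower bound, fix whether the permutation starts with an ascent, which fixes the padding. There are $4^n/n^{O(1)}$ such permutations [5], which suffices in Lemma 9. ∎

**Floorplans and bipolar orientations.** In [3], adjacency and neighbour reporting in mosaic floorplans and plane bipolar orientations are reduced to $O(1)$ of the queries in Theorem 1 per answer. These operations now take constant time per answer, in $3n+O(n/\log^cn)$ bits.

**Cartesian trees.** Parent, child, subtree size and lowest common ancestor in both Cartesian trees follow from $O(1)$ of our queries. We make no claim about the further tree operations supported in [3], such as depth and level ancestor.

**The remaining gap.** Theorems 1 and 2 show that constant query time permits redundancy $n/\log^cn$ for every fixed $c$, and does not permit $n/\log^{\omega(1)}n$. The optimal dependence of the query time on $c$ lies between $\Omega(c)$ and $O(c^2)$, and remains open.
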